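\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}
\EnableBpAbbreviations

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Gi}{\mathsf{Grz}_\infty}
\newcommand{\Gp}{\mathsf{Grz}_\infty^{+}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ce}{\mathsf{ce}}
\newcommand{\cl}{\mathrm{cl}}

\title{A Short Proof of Continuous Cut Elimination\\
for the Grzegorczyk Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the cut-elimination theorem of Savateev and Shamkanov
for non-well-founded proofs in the modal logic $\Grz$. A finite proof search
takes the place of cut reductions and yields a computable, continuous
cut-elimination mapping. No admissibility lemmas are needed, and cut-free cyclic
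proofs can be read off the output.
\end{abstract}

\section{Introduction}

In a non-well-founded proof, branches may be infinite as long as they satisfy a
progress condition. Such a proof need not have a topmost cut, so the usual
cut-elimination argument does not apply to it. One looks instead for a continuous
mapping, which produces each finite part of a cut-free proof from a finite part
of the given proof. This view of cut elimination goes back to
G.~Mints~\cite{Mints}.

The Grzegorczyk logic $\Grz$ is the modal logic of finite partial orders. For its
ordinary sequent calculus, cut elimination was proved semantically by
A.~Avron~\cite{Avron} and syntactically by M.~Borga and
P.~Gentilini~\cite{BorGen}. Yu.~Savateev and D.~Shamkanov~\cite{SS17,SS}
introduced a non-well-founded calculus $\Gi$ and constructed a continuous, in
fact non-expansive, cut-elimination mapping for it. Their construction uses eight
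auxiliary transformations for weakening, inversion and contraction, a
cut-removing mapping for each formula, and a fixed-point theorem for spherically
complete ultrametric spaces.

B.~Sierra Miranda, T.~Studer and L.~Zenger~\cite{SSZ} removed the ultrametric
spaces from this argument. They showed that it is enough to push the cuts out of
the lowest finite fragment of a proof and then to continue corecursively. Theirs
is the closest work to ours, and we adopt this outer scheme. In their method and
its later applications, such as \cite{GLS,Sac}, the local step is still a
Gentzen-style argument: auxiliary structural lemmas are followed by an induction
on the cut formula and on local heights, with cases according to the inferences
above the cut. Another route goes through Kripke soundness and cut-free
completeness. T.~Lyon~\cite{Lyon} takes it for a nested sequent calculus for
$\Grz$ and points out that it gives no procedure acting on the given proof.

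Our contribution is a simpler local step, which removes all cuts from the lowest
fragment at once. We read the modal inferences of the fragment as Horn clauses
and search for a new fragment, applying the modal rule only where these clauses
permit it. The new right premises can then be derived from the old ones, and a
single truth assignment shows that no branch of the search can fail. There are no
cut reductions, and no lemmas on weakening, inversion or contraction. Kripke
models and completeness theorems are not used either. The resulting mapping is
non-expansive, like that of \cite{SS}, but it rebuilds each fragment instead of
permuting its inferences.

The tools are classical. Reading a valuation off a failed search is
K.~Sch\"utte's method of deduction chains~\cite{Sch}. Our truth condition for
$\Box$ is a finite variant of ``true and provable'', in the manner of Kleene's
slash~\cite{Kleene} and Meyer's metavaluations~\cite{Meyer}. A related reduction
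of cut elimination to one layer of modal rules, for well-founded proofs, is due
to D.~Pattinson and L.~Schr\"oder~\cite{PatSch}.

Sections~\ref{SecPrel} and~\ref{SecNWF} contain the definitions.
Section~\ref{SecDer} describes the sequents that we allow as new right premises.
The cut-elimination theorem is proved in Section~\ref{SecCut} and applied to
cyclic proofs in Section~\ref{SecCyc}. No result of the cited papers is used.

\section{Preliminaries}\label{SecPrel}

\emph{Formulas} are generated from atoms $p$ and the constant $\bot$ by $\to$ and
$\Box$. Those of the form $\Box A$ are \emph{boxed}. A \emph{sequent}
$\Gamma\Rightarrow\Delta$ consists of two finite multisets of formulas, its
antecedent and its succedent. The multiset $\Box\Pi$ is obtained by prefixing
$\Box$ to each member of $\Pi$. We write $\Gamma^\Box$ for the \emph{set} of
boxed members of $\Gamma$, and treat sets as multisets without repetitions.

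A \emph{valuation} is a pair $(V,K)$, where $V$ is a set of atoms and $K$ is a
set of boxed formulas. Truth under $(V,K)$ is defined by recursion. An atom is
true iff it lies in $V$, the connectives $\bot$ and $\to$ have their classical
truth tables, and
\[
\Box A\text{ is true}\quad\Longleftrightarrow\quad
A\text{ is true and }\Box A\in K.
\]
A sequent is false if all members of its antecedent are true and all members of
its succedent are false. Otherwise it is true.

\section{Non-well-founded proofs}\label{SecNWF}

The calculus $\Gi$ of \cite{SS} has the initial sequents
$\Gamma,p\Rightarrow p,\Delta$ and $\Gamma,\bot\Rightarrow\Delta$ and the rules
\begin{gather*}
(\to_{\mathsf L})\;
\frac{\Gamma,B\Rightarrow\Delta\qquad\Gamma\Rightarrow A,\Delta}
     {\Gamma,A\to B\Rightarrow\Delta}\,,
\qquad
(\to_{\mathsf R})\;
\frac{\Gamma,A\Rightarrow B,\Delta}{\Gamma\Rightarrow A\to B,\Delta}\,,
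\\[2ex]
(\mathsf{refl})\;
\frac{\Gamma,B,\Box B\Rightarrow\Delta}{\Gamma,\Box B\Rightarrow\Delta}\,,
\qquad
(\Box)\;
\frac{\Gamma,\Box\Pi\Rightarrow A,\Delta\qquad\Box\Pi\Rightarrow A}
     {\Gamma,\Box\Pi\Rightarrow\Box A,\Delta}\,.
\end{gather*}
By a \emph{right premise} we always mean the right premise of an application of
$(\Box)$. Consider two further rules:
\[
(\cut)\;
\frac{\Gamma\Rightarrow A,\Delta\qquad\Gamma,A\Rightarrow\Delta}
     {\Gamma\Rightarrow\Delta}\,,
\qquad
(\mathsf{weak})\;
\frac{\Gamma\Rightarrow\Delta}{\Gamma',\Gamma\Rightarrow\Delta,\Delta'}\,.
\]
The system $\Gi+\cut$ includes the first of them. The system $\Gp$ includes both,
and also has the initial sequents $\Gamma,A\Rightarrow A,\Delta$ for all formulas
$A$. We shall eliminate these three additions together, which is why we need no
admissibility lemmas.

In each system, an \emph{$\infty$-proof} is a finite or infinite tree of
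inferences that has initial sequents at all leaves and infinitely many right
premises on each infinite branch. A \emph{derivation} is a finite tree of
inferences in which some leaves are designated as \emph{assumptions} and the
others carry initial sequents. If $\infty$-proofs of the assumptions are
substituted into a derivation, the result is an $\infty$-proof, since each
infinite branch enters one of them.

The \emph{depth} of a node is the number of right premises on the path from the
root to that node, the node included. The nodes of depth less than $n$ form the
\emph{$n$-fragment} of an $\infty$-proof. It is finite by K\"onig's lemma. We
write $\pi\sim_n\tau$ when $\pi$ and $\tau$ have the same $n$-fragment; thus
$\pi\sim_0\tau$ always holds. A mapping on $\infty$-proofs is
\emph{non-expansive} if it preserves every relation $\sim_n$. Such a mapping is
continuous for the metric $d(\pi,\tau)=\inf\{2^{-n}\mid\pi\sim_n\tau\}$
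of~\cite{SS}.

The $1$-fragment is the \emph{main fragment}. Deleting it leaves finitely many
$\infty$-proofs, each rooted at a right premise, which we call the \emph{side
proofs}. Directly from the definitions, $\pi\sim_{n+1}\tau$ holds iff $\pi$ and
$\tau$ have the same main fragment and their corresponding side proofs are
related by $\sim_n$.

\section{Derivable sequents}\label{SecDer}

Let $\pi$ be an $\infty$-proof in $\Gp$. List the applications of $(\Box)$ whose
conclusions lie in its main fragment as
\[
\frac{\Gamma_i\Rightarrow A_i,\Delta_i\qquad\Box\Pi_i\Rightarrow A_i}
     {\Gamma_i\Rightarrow\Box A_i,\Delta_i}
\qquad(1\leqslant i\leqslant m),
\]
and let $\pi_i$ be the side proof of $\Box\Pi_i\Rightarrow A_i$. Every member of
$\Box\Pi_i$ belongs to $\Gamma_i^\Box$.

For a finite set $\Sigma$ of boxed formulas, let $\cl_\pi(\Sigma)$ be the least
set $K\supseteq\Sigma$ such that
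\begin{equation}\label{horn}
\Gamma_i^\Box\subseteq K\quad\text{implies}\quad\Box A_i\in K
\qquad(1\leqslant i\leqslant m).
\end{equation}
It is computed from $\Sigma$ and the main fragment of $\pi$ by adding at most $m$
formulas, one at a time. Here and below, whenever a construction offers several
choices, we take the first in a fixed effective order.

\begin{lem}\label{side}
If $\Box A\in\cl_\pi(\Sigma)$, then $\Sigma\Rightarrow A$ has a derivation in
$\Gp$ whose assumptions are among the sequents $\Box\Pi_i\Rightarrow A_i$.
\end{lem}

\begin{proof}
We use induction on the step at which $\Box A$ enters $\cl_\pi(\Sigma)$. If
$\Box A\in\Sigma$, apply $(\mathsf{refl})$ to the initial sequent
$\Sigma,A\Rightarrow A$.

Otherwise $A=A_i$ for some $i$ such that all members of $\Gamma_i^\Box$ entered
earlier. Write $\Pi_i=B_1,\dots,B_k$. The induction hypothesis gives a derivation
of each $\Sigma\Rightarrow B_j$. Weaken the assumption $\Box\Pi_i\Rightarrow A$
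to $\Sigma_k\Rightarrow A$, where $\Sigma_j$ denotes the multiset
$\Sigma,\Box B_1,\dots,\Box B_j$. Since $\Sigma$ consists of boxed formulas, we
can continue as follows for $j=k,\dots,1$:
\[
\AXC{$\Sigma\Rightarrow B_j$}
\AXC{$\Sigma\Rightarrow B_j$}
\LeftLabel{$\Box$}
\BIC{$\Sigma\Rightarrow\Box B_j$}
\LeftLabel{$\mathsf{weak}$}
\UIC{$\Sigma_{j-1}\Rightarrow\Box B_j,A$}
\AXC{$\Sigma_j\Rightarrow A$}
\LeftLabel{$\cut$}
\RightLabel{ .}
\BIC{$\Sigma_{j-1}\Rightarrow A$}
\DisplayProof
\]
We end with $\Sigma_0\Rightarrow A$, which is the required sequent.
\end{proof}

\section{Cut elimination}\label{SecCut}

We first build a new main fragment and then iterate the construction.

\begin{lem}\label{main}
From the main fragment of an $\infty$-proof $\pi$ in $\Gp$ one can compute a
derivation $\kappa_\pi$ in $\Gi$ with the same root sequent, whose assumptions
are exactly its right premises. Each of them has the form $\Sigma\Rightarrow A$,
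where $\Sigma$ is a set of boxed formulas and $\Box A\in\cl_\pi(\Sigma)$.
\end{lem}

\begin{proof}
We grow $\kappa_\pi$ upwards from the root sequent of $\pi$. To ensure
termination, we mark the occurrences of boxed formulas to which
$(\mathsf{refl})$ has been applied. The root has no marks, marks pass from
conclusions to premises, and newly exposed subformulas are unmarked. As long as
possible, extend a leaf $\Gamma\Rightarrow\Delta$ that is not an assumption in
one of the following ways:
\begin{itemize}
\item[(a)] apply $(\to_{\mathsf L})$ or $(\to_{\mathsf R})$ backwards;
\item[(b)] apply $(\mathsf{refl})$ backwards to an unmarked occurrence of
$\Box B$ in $\Gamma$, and mark that occurrence in the premise;
\item[(c)] apply $(\Box)$ backwards to a member $\Box A$ of $\Delta$ that lies in
$\cl_\pi(\Gamma^\Box)$, taking the assumption $\Gamma^\Box\Rightarrow A$ as the
right premise.
\end{itemize}
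In each premise other than an assumption, the unmarked formulas contain fewer
occurrences of $\to$ and $\Box$ in total than in the conclusion. So the process
stops with a finite tree, whose assumptions have the stated form.

It remains to show that every other leaf $\Gamma\Rightarrow\Delta$ is an initial
sequent of $\Gi$. Suppose that one is not. Consider the valuation $(V,K)$, where
$V$ is the set of atomic members of $\Gamma$ and $K=\cl_\pi(\Gamma^\Box)$. We
evaluate the root sequent in two ways.

\emph{The root sequent is false.} We check, going down from our leaf to the root
of $\kappa_\pi$, that all unmarked antecedent formulas are true and all succedent
formulas are false. At the leaf, no step applies and the sequent is not initial.
Hence the unmarked members of $\Gamma$ are atoms from $V$, while each member of
$\Delta$ is $\bot$, an atom outside $V$, or a boxed formula outside $K$. So the
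property holds there. It passes down through (a) by the truth table of $\to$. In
(b), the formula $B$ is unmarked in the premise and therefore true. The formula
$\Box B$ stays in the antecedent all the way up to the leaf, so
$\Box B\in\Gamma^\Box\subseteq K$. Thus $\Box B$ is true. In (c), our path goes
through the left premise, so $A$ is false, and hence so is $\Box A$. As the root
has no marks, it is false.

\emph{The root sequent is true.} We check that all sequents in the finite main
fragment of $\pi$ are true, again going downwards. Initial sequents are true. The
rules $(\to_{\mathsf L})$, $(\to_{\mathsf R})$, $(\cut)$ and $(\mathsf{weak})$
preserve truth by classical logic, and $(\mathsf{refl})$ does so because $B$ is
true whenever $\Box B$ is. Consider the $i$th application of $(\Box)$. Its left
premise $\Gamma_i\Rightarrow A_i,\Delta_i$ lies in the main fragment and is true
by the induction hypothesis. If all members of $\Gamma_i$ are true, then
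$\Gamma_i^\Box\subseteq K$, so $\Box A_i\in K$ by~\eqref{horn}, and $\Box A_i$
has the same truth value as $A_i$. Hence the conclusion
$\Gamma_i\Rightarrow\Box A_i,\Delta_i$ is true.

This contradiction proves the lemma.
\end{proof}

\begin{thm}[cut-elimination]\label{cutelim}
There is a computable non-expansive mapping $\ce$ that sends every $\infty$-proof
in $\Gp$, and so every $\infty$-proof in $\Gi+\cut$, to an $\infty$-proof of the
same sequent in $\Gi$. In particular, $\Gi+\cut\vdash\Gamma\Rightarrow\Delta$
implies $\Gi\vdash\Gamma\Rightarrow\Delta$.
\end{thm}

\begin{proof}
Let $\pi$ be given, and let $\kappa_\pi$ have $l$ assumptions. For the $j$th of
them, take the derivation from Lemma~\ref{side} and substitute the side proofs
$\pi_i$ into it. This gives an $\infty$-proof $\pi'_j$ of that assumption in
$\Gp$. We define
\begin{equation}\label{rec}
\ce(\pi)=\kappa_\pi\bigl[\ce(\pi'_1),\dots,\ce(\pi'_l)\bigr].
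\end{equation}
That is, we write down $\kappa_\pi$, attach $\kappa_{\pi'_j}$ at its $j$th
assumption for every $j$, treat the assumptions of each $\kappa_{\pi'_j}$ in the
same way, and so on. The tree $\ce(\pi)$ is the union of these stages.

This tree has the root sequent of $\pi$ and uses only the rules of $\Gi$. Each
assumption is filled at the next stage, so all leaves are initial sequents of
$\Gi$. An infinite branch must leave each of the finite derivations that it
enters, and it can do so only through a right premise. Hence $\ce(\pi)$ is an
$\infty$-proof in $\Gi$.

We show by induction on $n$ that, for all $\pi$, the $n$-fragment of $\ce(\pi)$
is computed from the $n$-fragment of $\pi$ alone. This gives both computability
and non-expansiveness. For $n=0$ there is nothing to compute. Suppose we are
given the $(n+1)$-fragment of $\pi$. It contains the main fragment, which yields
$\kappa_\pi$. By \eqref{rec} and the induction hypothesis, it remains to find the
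$n$-fragment of each $\pi'_j$. If $n=0$, this is empty. If $n>0$, we know the
$n$-fragments of the $\pi_i$, including their roots $\Box\Pi_i\Rightarrow A_i$.
The derivations of Lemma~\ref{side} are constructed from these roots and the main
fragment. Substituting $\pi_i$ into a derivation does not decrease the depth of
its nodes, so these data yield the $n$-fragment of $\pi'_j$.
\end{proof}

In \cite{SS}, Lyndon interpolation for $\Grz$ and cut elimination for its
ordinary sequent calculus are deduced from the last assertion of
Theorem~\ref{cutelim}. Those deductions apply unchanged, and we do not repeat
them.

\section{Cyclic proofs}\label{SecCyc}

A \emph{cyclic proof} is a derivation in $\Gi$ in which each assumption $a$ is
linked to a node $b$ below it that carries the same sequent. The path from $b$ to
$a$ must contain a right premise other than $b$. The existence of cyclic proofs
is obtained in \cite{SS} by admissibility of contraction and one more fixed-point
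construction, followed by pruning. For our mapping, the pruning alone is enough.

\begin{thm}
Every $\infty$-proof $\pi$ in $\Gi+\cut$ can be effectively transformed into a
cut-free cyclic proof of the same sequent.
\end{thm}

\begin{proof}
Let the root sequent of $\pi$ have $s$ boxed subformulas. The rules of $\Gi$ have
the subformula property, and the antecedents of right premises in $\ce(\pi)$ are
sets. So at most $N=s\,2^s$ different sequents occur as right premises in
$\ce(\pi)$. Stop each branch at the first right premise that repeats the sequent
of an earlier right premise on that branch, and link the two nodes. What remains
lies in the finite $(N+2)$-fragment of $\ce(\pi)$ and is a cyclic proof.
\end{proof}

\end{document}
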